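\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\RMaps}{\operatorname{RMaps}}
\newcommand{\PGLn}{{\operatorname{PGL}_n}}
\newcommand{\Mn}{\operatorname{M}_n}
\newcommand{\Fb}{\overline{F}}

\begin{document}

\title[Fixed algebras of tame actions]{Fixed algebras of tame actions:\\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reichstein and Vonessen showed that the fixed algebra of a tame action on a central simple algebra is a form of the centralizer of the associated stabilizer. We give a short proof, by linear algebra on a single orbit.
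\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a linear algebraic group over an algebraically closed field $k$ of characteristic zero, acting on a central simple algebra $A$ of degree $n$ whose center $K$ is finitely generated over $k$. Reichstein and Vonessen~\cite{rv} singled out a large class of such actions, the \emph{tame} ones. A tame action comes with a closed subgroup $S\subset\PGLn$, its \emph{associated stabilizer}; the definitions are recalled in Section~\ref{sect.def}. Our purpose is to give an elementary proof of their main theorem. In the statement, $\Mn^S$ is the algebra of $n\times n$ matrices over $k$ fixed under conjugation by $S$.

\begin{thm}[{\cite[Theorem 1.1]{rv}}]\label{thm.main}
If the action of $G$ on $A$ is tame, with associated stabilizer $S$, then $A^G/K^G$ is a form of $\Mn^S/k$. That is,
\[ A^G\otimes_{K^G}\Omega\simeq \Mn^S\otimes_k\Omega \]
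as $\Omega$-algebras, for some field extension $\Omega/K^G$.
\end{thm}

The elements of $A^G$ are equivariant rational maps from a variety $X$ to $\Mn$, and the difficulty is to construct enough of them. The proof in~\cite{rv} has three stages. It passes to a regular model of $X/G$, whose stabilizers are computed by Rosenlicht's theorem. It then writes this model, birationally, as a homogeneous fiber space, which reduces the problem to a generically free action. Finally it appeals to~\cite[Lemma 7.4]{reichstein}, a version of the no-name lemma (see~\cite{domokos}), for the existence of the maps.

We need none of these results. We write down the required map on the orbit of the generic point, extend it arbitrarily to an affine open set, and obtain equivariant maps from the extension by row reduction. Apart from linear algebra, the proof uses only basic properties of orbits and the Lefschetz principle.

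Two ingredients have a history. Extending the map $gx\mapsto gv$ from a closed orbit is the usual way to construct covariants of a \emph{reductive} group on an \emph{affine} variety, where the extension can be averaged. See Popov~\cite[Theorem 1.7.12]{popov}, Panyushev~\cite[Theorem 1]{panyushev}, and the proof of Vust's rank formula in~\cite[\S2]{py}. The observation that a stable subspace has a basis with invariant coefficients is also classical. It is used to produce rational invariants from the ideal of the generic orbit; see~\cite[Lemma 2.4]{pv} and, for a version with Gr\"obner bases, \cite[Theorem 2.13]{hk}. What we add is that the second idea can replace averaging in the first, for any group and any irreducible variety.

The same method gives a direct proof of the other theorem of~\cite{rv}, which identifies the forms that occur. For a closed subgroup $S\subset\PGLn$ with normalizer $N$, conjugation defines a homomorphism $\alpha\colon N/S\to\Aut(\Mn^S)$.

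\begin{thm}[{\cite[Theorem 1.3]{rv}}]\label{thm.coh}
Let $B$ be a form of $\Mn^S$ over a finitely generated extension $F$ of $k$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $B/F$ is $k$-isomorphic to $A^G/K^G$ for some tame action, with associated stabilizer $S$, on a central simple algebra $A/K$ of degree $n$.
\item[(b)] The class of $B$ belongs to the image of
\[ \alpha_*\colon H^1(F,N/S)\longrightarrow H^1(F,\Aut(\Mn^S))\,. \]
\end{enumerate}
\end{thm}

Section~\ref{sect.def} contains the definitions and Section~\ref{sect.lemma} the linear algebra. Theorem~\ref{thm.main} is proved in Section~\ref{sect.main}, and Theorem~\ref{thm.coh} in Section~\ref{sect.coh}. The last section carries out the row reduction in an example.

\subsection*{Notation and Terminology}
Unless stated otherwise, varieties, groups and rational maps are defined over $k$. A field used as a subscript denotes extension of scalars.

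Let $\Gamma$ be a linear algebraic group, $X$ an irreducible $\Gamma$-variety and $V$ a finite-dimensional representation of $\Gamma$. We set $L=k(X)$ and $F=L^\Gamma$, fix an algebraic closure $\Omega$ of $L$, and denote by $\eta\in X(L)\subset X(\Omega)$ the generic point. A rational map $f\colon X\dashrightarrow V$ is identified with its value $f(\eta)\in V_L$. The group $\Gamma(k)$ acts semilinearly on the space $V_L$ of such maps by
\[ (g*f)(x)=g\,f(g^{-1}x)\,. \]
The fixed elements form the $F$-space $\RMaps_\Gamma(X,V)$ of equivariant rational maps. The $\Omega$-linear action of $\Gamma(\Omega)$ on $V_\Omega$ is written $gv$, without a star.

\section{Tame actions and extension of scalars}\label{sect.def}

The following definitions come from~\cite[\S2]{rv}.

\begin{defn}\label{def.tame}
(a) An action of $G$ on $A$ is \emph{geometric} if, up to equivariant isomorphism, $A=\RMaps_{\PGLn}(X,\Mn)$ for an irreducible $G\times\PGLn$-variety $X$ on which $\PGLn$ acts generically freely. Here $G$ acts by $(ga)(x)=a(g^{-1}x)$.

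(b) For a point $x$ of $X$, let $S_x$ be the image in $\PGLn$ of the stabilizer of $x$ in $G\times\PGLn$. A geometric action is \emph{tame}, with \emph{associated stabilizer} $S$, if $S_x$ is conjugate to $S$ for all $k$-points $x$ of some dense open subset $X_0\subset X$.
\end{defn}

\begin{remark}\label{rem.lefschetz}
The Lefschetz principle states that a first-order sentence in the language of fields, with parameters in $k$, which is true in $k$ is true in every algebraically closed extension $k'$ of $k$; see~\cite[\S3.2]{marker}. Written in affine charts, the tameness condition
\[ \forall x\in X_0\ \ \exists h\in\PGLn\ \ \forall s\in\PGLn:\quad
 h^{-1}sh\in S\iff\exists g\in G\ \ (g,s)x=x \]
is such a sentence. Thus $S_x$ is conjugate to $S(k')$ in $\PGLn(k')$ for all $x\in X_0(k')$. In particular, $S_\eta$ is conjugate to $S(\Omega)$. For the same reason, $\eta$ has trivial stabilizer in $\PGLn(\Omega)$.
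\end{remark}

\section{A lemma from linear algebra}\label{sect.lemma}

\begin{lem}\label{lem.echelon}
Let $f_1,\dots,f_m\in V_L$. Each of the $\Omega$-spaces
\begin{align*}
P&=\Bigl\{a\in\Omega^m : \sum a_i\,(g*f_i)\text{ is independent of }g\in\Gamma(k)\Bigr\}\,,\\
Q&=\Bigl\{a\in\Omega^m : \sum a_i\,(g*f_i)=0\text{ for all }g\in\Gamma(k)\Bigr\}
\end{align*}
has a basis consisting of vectors in $F^m$.
\end{lem}

\begin{proof}
Both spaces are defined by linear equations with coefficients in $L$, so they are spanned by their intersections with $L^m$. For $a\in L^m$ and $h\in\Gamma(k)$ we have
\[ \sum h(a_i)\,(g*f_i)=h*\sum a_i\,\bigl((h^{-1}g)*f_i\bigr)\,. \]
Hence these intersections are stable under the coordinatewise action of $h$. A subspace of $L^m$ has exactly one basis in reduced row echelon form, and applying $h$ to the entries preserves this form. So in both cases the entries of this basis are fixed by every $h$, i.e., they lie in $F$.
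\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{sect.main}

We first treat arbitrary $\Gamma$, $X$ and $V$, with no assumption on stabilizers.

\begin{prop}\label{prop.main}
Let $H$ be the stabilizer of $\eta$ in $\Gamma(\Omega)$. Then evaluation at $\eta$ induces an isomorphism
\[ \RMaps_\Gamma(X,V)\otimes_F\Omega\ \stackrel{\simeq}{\longrightarrow}\ (V_\Omega)^H\,. \]
\end{prop}

We use two standard facts. An orbit is locally closed, and its boundary consists of orbits of smaller dimension~\cite[1.8]{borel}. In characteristic zero, an orbit is isomorphic to the quotient of the group by the stabilizer~\cite[6.7]{borel}.

\begin{proof}
{\bf Step 1} (injectivity). An equivariant rational map $f$ is an equivariant morphism on its domain, which is $\Gamma$-stable. So $f(g\eta)=gf(\eta)$ for all $g\in\Gamma(\Omega)$, and $f(\eta)$ is fixed by $H$. If $f_1,\dots,f_m$ are equivariant, the space $Q$ of Lemma~\ref{lem.echelon} is the space of $\Omega$-linear relations among the $f_i(\eta)$. By the lemma, it is zero when the $f_i$ are linearly independent over $F$.

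\smallskip
{\bf Step 2} (surjectivity). Stabilizers are the fibers of the projection $\{(g,x): gx=x\}\to X$, so they have constant dimension over some dense affine open subset $U\subset X$. Then all orbits meeting $U_\Omega$ have the same dimension. The boundary of the orbit $O=\Gamma(\Omega)\eta$ therefore misses $U_\Omega$, and $O\cap U_\Omega$ is closed in $U_\Omega$.

Let $v\in(V_\Omega)^H$. Since $O\simeq\Gamma_\Omega/H$, the rule $g\eta\mapsto gv$ defines a morphism $O\to V_\Omega$. Its restriction to the closed subvariety $O\cap U_\Omega$ extends to the affine variety $U_\Omega$. Write the extension as $\sum_{i=1}^m a_if_i$, with $a_i\in\Omega$ and with morphisms $f_i\colon U\to V$ defined over $k$.

For $g\in\Gamma(k)$ the point $g^{-1}\eta$ lies in $U_\Omega$, because the dense open set $gU$ contains the generic point. Hence $\sum a_if_i(g^{-1}\eta)=g^{-1}v$, that is,
\[ \sum a_i\,(g*f_i)=v\qquad\text{for all }g\in\Gamma(k)\,. \]
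Thus $a\in P$. By Lemma~\ref{lem.echelon}, $a$ is an $\Omega$-linear combination of vectors $b\in P\cap F^m$. For each such $b$ the map $\sum b_if_i$ is equivariant, since
\[ g*\sum b_if_i=\sum b_i\,(g*f_i)=\sum b_if_i\,. \]
So $v=\sum a_if_i(\eta)$ is an $\Omega$-linear combination of values of equivariant maps at $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $X$ be as in Definition~\ref{def.tame} and let $V=\Mn$, so that evaluation at $\eta$ is a homomorphism of algebras. For $\Gamma=\PGLn$ we have $H=\{1\}$, and the proposition recovers the known fact that $\RMaps_{\PGLn}(X,\Mn)$ is central simple of degree $n$, with center $K=k(X)^{\PGLn}$.

Now let $\Gamma=G\times\PGLn$, acting on $\Mn$ through the second factor. Then $A^G=\RMaps_\Gamma(X,\Mn)$ and $K^G=F$, so the proposition gives
\begin{equation}\label{e.general}
A^G\otimes_{K^G}\Omega\simeq\Mn(\Omega)^{S_\eta}\,.
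\end{equation}
By Remark~\ref{rem.lefschetz}, the right hand side is conjugate to $\Mn(\Omega)^{S(\Omega)}$. This algebra equals $\Mn^S\otimes_k\Omega$, because $S(k)$ is dense in $S_\Omega$.
\end{proof}

\begin{remark}
Tameness was not used in deriving~\eqref{e.general}. That formula describes the fixed algebra of every geometric action.
\end{remark}

\section{Proof of Theorem~\ref{thm.coh}}\label{sect.coh}

Put $R=\Mn^S$. For a continuous cocycle $c\colon\Gal(\Fb/F)\to(N/S)(\Fb)$, so that $c_{\sigma\tau}=c_\sigma\,\sigma(c_\tau)$, set
\[ {}_cR=\{r\in R_{\Fb} : r=c_\sigma\cdot\sigma(r)\text{ for all }\sigma\}\,. \]
By Galois descent, ${}_cR$ is the $F$-form of $R$ with class $\alpha_*[c]$; see~\cite[Chapter X, \S2]{serre}. Condition (b) thus says that $B\simeq{}_cR$ for some $c$.

\begin{proof}[Proof of Theorem~\ref{thm.coh}]
(a) $\Longrightarrow$ (b): Identify $B/F$ with $A^G/K^G$. We keep the notation of Section~\ref{sect.main}, with $\Gamma=G\times\PGLn$, and we take $U\subset X_0$ and $\Fb\subset\Omega$. The plan is to replace $\eta$ by an $\Fb$-point of its orbit.

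The points $g^{-1}\eta$, $g\in\Gamma(k)$, are dense in $O\cap U_\Omega$. So a function $\sum a_if_i$, with $a_i\in\Omega$ and $f_i\in k[U]$, vanishes on $O\cap U_\Omega$ exactly when $a$ lies in the space $Q$ of Lemma~\ref{lem.echelon}, taken for $V=k$. Hence the nonempty closed set $O\cap U_\Omega$ is cut out by elements of $F\otimes_k k[U]$. By the Nullstellensatz it contains a point $y\in U(\Fb)$, together with all its conjugates $\sigma(y)$, $\sigma\in\Gal(\Fb/F)$. By Remark~\ref{rem.lefschetz}, we may translate $y$ by an element of $\PGLn(\Fb)$ so that $S_y=S(\Fb)$. The conjugates still lie in $O$, and $S_{\sigma(y)}=\sigma(S_y)=S(\Fb)$.

The equation $y=\gamma_\sigma\,\sigma(y)$ has a solution $\gamma_\sigma$ in $\Gamma(\Omega)$, and hence one in $\Gamma(\Fb)$. The $\PGLn$-component of $\gamma_\sigma$ conjugates $S_{\sigma(y)}$ to $S_y$, so it lies in $N(\Fb)$. Its class $c_\sigma$ modulo $S$ depends only on $\sigma(y)$. Thus $c$ is continuous, and it is a cocycle because $y=\gamma_\sigma\,\sigma(\gamma_\tau)\,\sigma\tau(y)$.

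Write $y=\gamma\eta$ with $\gamma\in\Gamma(\Omega)$. The map $f\mapsto f(y)=\gamma f(\eta)$ is an injective homomorphism of $F$-algebras from $A^G$ to $\Mn(\Fb)^{S_y}=R_{\Fb}$. Its image lies in ${}_cR$, since
\[ f(y)=\gamma_\sigma f(\sigma(y))=c_\sigma\cdot\sigma(f(y))\,. \]
By Theorem~\ref{thm.main}, $A^G$ and ${}_cR$ have the same dimension over $F$. Hence $A^G\simeq{}_cR$.

\smallskip
(b) $\Longrightarrow$ (a): Let $B={}_cR$. For some finite Galois extension $E/F$, with group $\Delta$, the cocycle $c$ comes from a cocycle $\Delta\to(N/S)(E)$; then $B\subset R_E$. Choose an irreducible affine $\Delta$-variety $Y$ with $k(Y)=E$, where $(\sigma\varphi)(y)=\varphi(\sigma^{-1}y)$ for $\varphi\in E$. After shrinking $Y$, we may assume that $\Delta$ acts freely and that each $c_\sigma$ is a morphism $Y\to N/S$.

Take $G=\PGLn$, embed $S\subset N$ diagonally in $\Gamma=G\times\PGLn$, and let $\Delta$ act on $Y\times\Gamma/S$ by
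\[ \sigma(y,\gamma S)=\bigl(\sigma y,\ \gamma\,c_\sigma(\sigma y)^{-1}S\bigr)\,. \]
The cocycle identity shows that this is an action. It commutes with the action of $\Gamma$ on the second factor. As $Y\times\Gamma/S$ is irreducible and quasi-projective, the quotient $X=(Y\times\Gamma/S)/\Delta$ is an irreducible $\Gamma$-variety.

Since $\Delta$ acts freely on $Y$, the stabilizers of the points of $X$ are the conjugates of the diagonal subgroup $S$. They meet $\{1\}\times\PGLn$ trivially and project onto conjugates of $S$. So $G$ acts tamely on the central simple algebra $A=\RMaps_{\PGLn}(X,\Mn)$, with associated stabilizer $S$.

The $\Gamma$-equivariant rational maps $Y\times\Gamma/S\dashrightarrow\Mn$ are the maps $(y,\gamma S)\mapsto\gamma\, r(y)$, where $r$ is a rational map $Y\dashrightarrow R$, i.e., an element of $R_E$. Such a map descends to $X$ if and only if $r(\sigma y)=c_\sigma(\sigma y)\cdot r(y)$ for all $\sigma\in\Delta$. This condition reads $r=c_\sigma\cdot\sigma(r)$. Therefore $A^G\simeq{}_cR=B$, and the subfield $K^G$ of scalar-valued maps corresponds to $E^\Delta=F$.
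\end{proof}

\section{An example}

We follow Step 2 of the proof of Proposition~\ref{prop.main} for a group over which one cannot average. Let the additive group act on $X=V=k^2$ by $t\cdot(x,y)=(x,y+tx)$. Write $\eta=(\xi,\zeta)$, so that $L=k(\xi,\zeta)$, $F=k(\xi)$ and $H$ is trivial. Take $U=\{x\neq0\}$ and $v=(1,0)$. The map $t\cdot\eta\mapsto t\cdot v=(1,t)$ extends to
\[ (x,y)\mapsto\Bigl(1,\frac{y-\zeta}{\xi}\Bigr)=f_1+\frac1\xi f_2-\frac\zeta\xi f_3\,, \]
where $f_1=(1,0)$, $f_2=(0,y)$ and $f_3=(0,1)$. In $V_L$ we have
\[ t*f_1=(1,t)\,,\qquad t*f_2=(0,\zeta-t\xi)\,,\qquad t*f_3=(0,1)\,, \]
so $P$ is the plane $a_1=\xi a_2$. Its reduced echelon basis $(1,1/\xi,0)$, $(0,0,1)$ has entries in $F$. The resulting equivariant maps are $(1,y/x)$ and $(0,1)$, and their values at $\eta$ span $V_\Omega$.

\end{document}
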